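\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1(F)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\RF}{\mathrm{R}_F}
\newcommand{\IF}{\mathcal{I}_F}
\newcommand{\RP}{\mathcal{RP}(F)}
\newcommand{\RB}{\mathcal{RB}(F)}
\newcommand{\AS}{\mathrm{S}^2_{\Z}(F^\times)}
\newcommand{\RS}{\mathrm{RS}^2_{\Z}(F^\times)}
\newcommand{\Tor}{\mathrm{Tor}^{\Z}_1}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The refined Bloch-Wigner complex]{The refined Bloch-Wigner complex as a long exact sequence}
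\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchinson's theorem comparing the second and third integral homology of $\SL(F)$ with the refined Bloch-Wigner complex of the field $F$. The theorem is read off from the long exact sequence of a pair: the complex of configurations in $\PP$ and its $2$-skeleton. A version of Kubota's cocycle identifies the second equivariant homology of the $2$-skeleton, and no higher differential of a spectral sequence has to be calculated. Finite and infinite fields are treated together.
\end{abstract}

\maketitle

\section{Introduction}

The Bloch-Wigner theorem, proved in \cite{DS}, describes $\Ho_3(\SL(\C),\Z)$ as an extension of the Bloch group of $\C$ by $\Q/\Z$. Suslin \cite{Sus91} carried it over to all infinite fields, with indecomposable $K_3$ in place of the homology group. To retain the homology group itself one must keep track of the action of square classes. Hutchinson \cite{Hut13} did this by constructing a complex of $\Z[F^\times/(F^\times)^2]$-modules
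\begin{multline*}
0\to\Tor(\mu_F,\mu_F)\to\Ho_3(\SL(F),\Z)\to\RP\\
\xrightarrow{\ \Lambda\ }\RS\to\Ho_2(\SL(F),\Z)\to0 .
\end{multline*}
His theorem says that, for infinite $F$, its only homology is at the term $\Ho_3(\SL(F),\Z)$ and is killed by $4$. There are more precise statements for finite fields. The aim of this article is a simpler proof of the whole of this result (Theorem \ref{thm:main}).

The proof in \cite{Hut13} follows the spectral sequence of the complex $L$ of configurations in $\PP$ as far as its fourth page. It takes a differential $d^2$ from Mazzoleni \cite{Maz}, and finds a differential $d^3$ by comparison with a calculation for $\GL$ in \cite{Hut90}. Injectivity on the left comes from Suslin's results on $\Ho_3(\GL(F),\Z)$ and, for finite fields, from Swan's theorems on periods and a study of Sylow normalizers. The cokernel of $\Lambda$ is determined separately, using the Matsumoto-Moore presentation of $\Ho_2(\SL(F),\Z)$ and its description as a fibre product in \cite{Sus87}. Later articles extend the theorem to local rings \cite{Hut17}, or obtain sharper statements under additional hypotheses \cite{MT1,MT2,TP}. They work with variants of the same spectral sequence.

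We instead cut $L$ at its $2$-skeleton $L^{(2)}$. For $G=\SL(F)$, the long exact sequence of this pair reads
\[
\Ho_3(G,L^{(2)})\to\Ho_3(G,\Z)\to\RP\xrightarrow{\ \partial\ }\Ho_2(G,L^{(2)})\to\Ho_2(G,\Z)\to0,
\]
which already has the required shape. Our main observation is that $\Ho_2(G,L^{(2)})$ is isomorphic to $\RS$ when $|F|\neq4,9$, by a one-line formula which turns $\partial$ into $\Lambda$. This determines the image of $\Ho_3(G,\Z)$ and the cokernel of $\Lambda$ at the same time. The kernel is then bounded in a few lines, and injectivity on the left is detected by a Chern class.

None of the results listed in the second paragraph is used. Apart from textbook homology of groups \cite{Bro}, we quote only the description of $\Ho_3$ of an abelian group and the existence of Brauer lifts. Both are stated in section \ref{sec:borel}. Section \ref{sec:bloch} contains the definitions, and the theorem is proved in section \ref{sec:main}.

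\begin{rem}
Several ingredients are borrowed. The product with the central element $-1$, and the sign argument in Lemma \ref{lem:kernel}, are taken from \cite{Hut13}. Formula \eqref{eq:kappa} is modelled on Kubota's metaplectic cocycle \cite{Kub}. For vectors in general position, identities like \eqref{eq:tetra} are familiar from work on the dilogarithm; see \cite{Gon,DZ,Zic}. Lemmas \ref{lem:borel}, \ref{lem:mu} and \ref{lem:acyclic} are known, and we include short proofs for completeness. What we add is the calculation of $\Ho_2(G,L^{(2)})$, by means of a subcomplex of the bar complex on which Kubota's formula needs no relations among symbols, together with the estimate of Lemma \ref{lem:kernel}.
\end{rem}

\section{The refined Bloch group}\label{sec:bloch}

This section fixes notation and recalls the definitions of \cite{Hut13}.

\subsection{Notation}
Throughout, $F$ is a field with at least $4$ elements, $\mu_F$ is its group of roots of unity and $G=\SL(F)$. Homology has integer coefficients unless others are shown. Let $B$, $U$ and $T$ be the upper triangular, upper unipotent and diagonal subgroups of $G$. We identify $a\in F^\times$ with $D(a)=\mathrm{diag}(a,a^{-1})\in T$, which acts on $U\cong F$ as multiplication by $a^2$. Some $a\in F^\times$ has $a^2\neq1$, and the conjugates of $U$ generate $G$. Hence
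\[
\Ho_1(B)=T,\qquad \Ho_1(G)=0 .
\]
The centre of $G$ is $\mu_2=\{\pm1\}$, which is trivial in characteristic $2$. The matrix $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ exchanges $0$ and $\infty$ and acts on $T$ by inversion.

Let $\RF=\Z[F^\times/(F^\times)^2]$, with augmentation $\epsilon$ and augmentation ideal $\IF$. We write $\an a$ for the square class of $a$, and $\pf a=\an a-1$. If $M$ is a complex of $\PGL(F)$-modules, the hyperhomology groups $\Ho_n(G,M)$ (see \cite[VII.5]{Bro}) are $\RF$-modules, with $\an c$ acting through any matrix of determinant $c$.

\subsection{Configurations}
Let $L_n$ be the free abelian group on the $(n+1)$-tuples of distinct points of $\PP$. With the simplicial boundary $d$, these groups form a complex $L$. We have $L_0=\Z[G/B]$ and $L_1=\Z[G/T]$, with base points $(\infty)$ and $(\infty,0)$.

To the triple of distinct lines spanned by vectors $v_0,v_1,v_2$ attach the square class
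\begin{equation}\label{eq:class}
\an{\det(v_0,v_1)\det(v_0,v_2)\det(v_1,v_2)} .
\end{equation}
The group $\PGL(F)$ is simply transitive on such triples, and a matrix $g$ multiplies \eqref{eq:class} by $\an{\det g}$. So \eqref{eq:class} classifies the $G$-orbits, and all stabilizers are $\mu_2$. Thus $(L_2)_G=\RF$, and $d:(L_2)_G\to(L_1)_G=\Z$ is $\epsilon$.

The \emph{refined pre-Bloch group} is
\[
\RP=\mathrm{Coker}\big(d:(L_4)_G\to(L_3)_G\big).
\]
It is generated over $\RF$ by the classes $[x]$ of the tuples $(0,\infty,1,x)$, $x\neq0,1$. Represent these four points by $(0,1)$, $(1,0)$, $(1,1)$, $(x,1)$. The determinants $a_{ij}=\det(v_i,v_j)$ are then
\begin{equation}\label{eq:dets}
a_{01}=a_{02}=-1,\quad a_{03}=-x,\quad a_{12}=a_{13}=1,\quad a_{23}=1-x,
\end{equation}
so that in $(L_2)_G$ we have
\begin{equation}\label{eq:dx}
d[x]=\an{1-x}-\an{x(1-x)}+\an x-1=-\pf{1-x}\pf x .
\end{equation}

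\subsection{The map $\Lambda$}
Let $\AS$ be the quotient of $F^\times\otimes F^\times$ by the elements $a\otimes b+b\otimes a$, with square classes acting trivially. The class of $a\otimes b$ is written $a\circ b$. Note that $2(a\circ a)=0$.

There is an $\RF$-homomorphism $\IF^2\to\AS/2$ taking $\pf a\pf b$ to $a\circ b$, namely the second Stiefel-Whitney class (compare \cite{Mil}). Indeed, $\AS/2$ is the degree $2$ part of the symmetric algebra of $F^\times/(F^\times)^2$ over $\mathbb{F}_2$. Truncate this algebra above degree $2$. The homomorphism $\an a\mapsto1+a$ from the additive group $\RF$ to its units takes $\pf a\pf b$ to $(1+a+b)(1+a)^{-1}(1+b)^{-1}=1+a\circ b$.

The module $\RS\subset\IF^2\oplus\AS$ is defined as the fibre product of $\IF^2$ and $\AS$ over $\AS/2$. Thus there is an exact sequence
\begin{equation}\label{eq:RS}
0\to2\,\AS\to\RS\to\IF^2\to0 .
\end{equation}
Put $[a,b]=(\pf a\pf b,\,a\circ b)\in\RS$. The \emph{refined Bloch group} $\RB$ is the kernel of the $\RF$-homomorphism
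\[
\Lambda:\RP\to\RS,\qquad[x]\mapsto[1-x,x].
\]
That $\Lambda$ is well defined will come out of Lemma \ref{lem:kappa}.

\section{The homology of the Borel subgroup}\label{sec:borel}

For an abelian group $V$ we have $\Ho_2(V)=\wedge^2V$, and there is a natural exact sequence
\begin{equation}\label{eq:abelian}
0\to\wedge^3V\to\Ho_3(V)\to\Tor(V,V),
\end{equation}
whose last map is an isomorphism when $V$ is finite cyclic \cite[Lemma 5.5]{Sus91}. Now $\mu_F$ is a directed union of finite cyclic groups, and $\Tor(T,T)=\Tor(\mu_F,\mu_F)$. Therefore
\begin{equation}\label{eq:H3T}
\Ho_3(\mu_F)=\Tor(\mu_F,\mu_F),\qquad\Ho_3(T)=\wedge^3T\oplus\Ho_3(\mu_F).
\end{equation}
The retraction $B\to T$ gives a decomposition $\Ho_n(B)=\Ho_n(T)\oplus A_n$, where $A_n$ is the kernel of $\Ho_n(B)\to\Ho_n(T)$.

\begin{lem}\label{lem:borel}
Let $1\leq n\leq3$.
\begin{enumerate}
\item If $F$ is infinite, then $A_n=0$.
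\item If $F$ is finite of characteristic $p$, then $A_n$ is a $p$-group which injects into $\Ho_n(G)$. Moreover $A_2=0$ unless $|F|$ is $4$ or $9$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Hochschild-Serre it suffices to show that $\Ho_*(T,\Ho_j(U))=0$ for $1\leq j\leq3$. We use a device of Schlichting \cite{Sch}. Choose $u_1,\dots,u_7\in F$ such that $u_E=\sum_{i\in E}u_i$ is nonzero for each nonempty $E\subset\{1,\dots,7\}$, and put
\[
e=-\sum_{E\neq\emptyset}(-1)^{|E|}D(u_E)\in\Z[T].
\]
Since $T$ is abelian and $e$ has augmentation $1$, multiplication by $e$ induces the identity on $\Ho_*(T,M)$ for every $T$-module $M$.

On each of $U$, $U^{\otimes2}$, $U^{\otimes3}$ and $\Tor(U,U)$, the element $D(u)$ acts as $\phi(u,\dots,u)$, where $\phi$ is an endomorphism-valued function of $k\leq6$ variables, additive in each. When the action of $e$ is expanded, $\phi(u_{i_1},\dots,u_{i_k})$ has coefficient $-\sum_{E\supset\{i_1,\dots,i_k\}}(-1)^{|E|}=0$. So $e$ kills these four modules, and their subquotients have no $T$-homology. Each $\Ho_j(U)$, $1\leq j\leq3$, is an extension of such subquotients, by \eqref{eq:abelian}.

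(2) As $U$ is a normal Sylow $p$-subgroup of $B$, we have $A_n=\Ho_n(U)_T$, which is a $p$-group. Apply the double coset formula \cite[III.9.5]{Bro} to $G=B\sqcup BwB$. It shows that $\Ho_n(B)\to\Ho_n(G)$, followed by the transfer, is the identity plus a map factoring through $\Ho_n(T)$. The order of $\Ho_n(T)$ is prime to $p$, so this composite is the identity on $A_n$.

Let $|F|=q=p^f$ and let $t$ generate $F^\times$. The eigenvalues of $D(t)$ on the $\mathbb{F}_p$-space $\wedge^2U$ are $t^{2(p^i+p^j)}$, $0\leq i<j<f$. If $A_2\neq0$, one of them is $1$. Applying a power of Frobenius, we find that $q-1$ divides $2(1+p^k)$ for some $1\leq k\leq f/2$. Then $f\geq2$ and $q-1\leq2+2\sqrt q$, so $q\in\{4,8,9\}$. The case $q=8$ is excluded because $7\nmid6$.
\end{proof}

The next proof uses Brauer lifting, in the manner of Quillen \cite{Qui}. The statement needed is Green's \cite[Theorem 1]{Gre}: if $k$ is a finite field and $\iota:\bar k^\times\to\C^\times$ is an injective homomorphism, then the function sending a matrix with eigenvalues $\lambda_1,\dots,\lambda_m$ to $\sum\iota(\lambda_i)$ is a virtual complex character of $\mathrm{GL}_m(k)$.

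\begin{lem}\label{lem:mu}
The map $\Ho_3(\mu_F)\to\Ho_3(G)$ is injective.
\end{lem}

\begin{proof}
Homology commutes with directed unions. So it suffices to show that $\Ho_3(\mu)\to\Ho_3(\SL(\mathcal O))$ is injective whenever $\mu\subset F^\times$ is a finite subgroup and $\mathcal O\subset F$ is a finitely generated ring containing $\mu$ and the elements $(1-\zeta)^{-1}$, $1\neq\zeta\in\mu$. The quotient $k$ of $\mathcal O$ by a maximal ideal is a finite field in which $\mu$ embeds. We may therefore replace $\mathcal O$ by $k$.

Green's virtual character of $\SL(k)$ restricts to $\iota+\iota^{-1}$ on $\mu$. Its second Chern class thus restricts to $-c_1(\iota)^2$, which generates $\Ho^4(\mu,\Z)$. So restriction is surjective on $\Ho^4(-,\Z)$. For finite groups $\Ho^4(-,\Z)=\mathrm{Hom}(\Ho_3(-),\Q/\Z)$, and the lemma follows.
\end{proof}

\section{The second and third homology of $\SL(F)$}\label{sec:main}

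\subsection{The main theorem}
Parts (1)--(3) below are Theorem 4.3 of \cite{Hut13}, and part (4) contains Theorem 2.9 of that article.

\begin{thm}\label{thm:main}
For every field $F$ with at least $4$ elements there is a natural surjection of $\RF$-modules $\Ho_3(G)\to\RB$, with the following properties.
\begin{enumerate}
\item For infinite $F$, the sequence
\[
0\to\Tor(\mu_F,\mu_F)\to\Ho_3(G)\to\RB\to0
\]
is a complex, exact at both ends, whose middle homology is killed by $4$.
\item For finite $F$ of odd characteristic, the sequence
\[
0\to\Ho_3(B)\to\Ho_3(G)\to\RB\to0
\]
is a complex, exact at both ends, whose middle homology has order at most $2$.
\item For finite $F$ of characteristic $2$, the sequence in \textup{(2)} is exact.
\item If $|F|\neq4,9$, there is also a natural isomorphism of $\RF$-modules $\mathrm{Coker}(\Lambda)\cong\Ho_2(G)$.
\end{enumerate}
\end{thm}

\subsection{Preliminaries}
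The first lemma is due to Farmer \cite{Far}. The proof by a filtration follows Gan \cite{Gan}.

\begin{lem}\label{lem:acyclic}
The sequence $L_4\to L_3\to\dots\to L_0\to\Z\to0$ is exact.
\end{lem}

\begin{proof}
For a set $P$, let $W(P)$ be the complex spanned in degree $n\geq0$ by the words of $n$ distinct letters from $P$, with the simplicial boundary. Since $|\PP|\geq5$, it is enough to show that $W(P)$ has no homology in degrees below $|P|$. By passing to a direct limit we may take $P$ finite, and we use induction on $|P|$, the empty set being trivial.

Fix $x\in P$. Prefixing $x$ is a null-homotopy of the inclusion $W(P\setminus\{x\})\to W(P)$. So the homology of $W(P)$ embeds in that of the quotient, which is spanned by the words containing $x$. Filter the quotient by the position $k\geq1$ of $x$. The $k$-th graded piece is a sum of complexes $W(P')$ with $|P'|=|P|-k$, shifted up by $k$. By induction it has no homology in degrees below $|P|$.
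\end{proof}

It follows that $\Ho_n(G,L)=\Ho_n(G)$ for $n\leq3$. Let $L^{(m)}\subset L$ be the part in degrees at most $m$. The complex $L/L^{(2)}$ begins in degree $3$, so its hyperhomology vanishes below that degree, and $\Ho_3(G,L/L^{(2)})=\RP$. Hence $\Ho_1(G,L^{(2)})=\Ho_1(G)=0$, and there is a natural exact sequence of $\RF$-modules
\begin{equation}\label{eq:les}
\Ho_3(G,L^{(2)})\to\Ho_3(G)\to\RP\xrightarrow{\ \partial\ }\Ho_2(G,L^{(2)})\to\Ho_2(G)\to0 .
\end{equation}

Two operations will help us to study $L^{(2)}$. The first is the involution $\rho(x,y)=(y,x)$ of $L_1$. On $\Ho_n(G,L_1)=\Ho_n(T)$ it acts as $w$ does, through inversion in $T$. The boundary $d:L_1\to L_0$ equals $\mathrm{pr}\circ(\rho-1)$, where $\mathrm{pr}(x,y)=(x)$. So the map $T\to\Ho_1(B)=T$ which it induces on $\Ho_1(G,-)$ is $t\mapsto t^{-2}$.

The second is the Pontryagin product with $-1\in\Ho_1(\mu_2)$. If $\mu_2$ acts trivially on a complex $M$ of $G$-modules, the multiplication $\mu_2\times G\to G$ gives maps
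\[
s:\Ho_n(G,M)\to\Ho_{n+1}(G,M),\qquad2s=0,
\]
natural in $M$. For $M=\Z[G/H]$ with $H\supset\mu_2$, Shapiro's lemma identifies $s$ with the product with $-1$ in $\Ho_*(H)$.

Now let $J=L^{(2)}/L^{(0)}$, the complex $L_2\to L_1$. Its subcomplex $L_1$ gives, by Shapiro's lemma, an exact sequence
\begin{equation}\label{eq:J}
\wedge^2T\xrightarrow{\ i\ }\Ho_3(G,J)\to\RF\otimes\mu_2\xrightarrow{\ d_*\ }T\to\Ho_2(G,J)\to\IF\to0 .
\end{equation}
Here $r\otimes(-1)=s(r)$ for $r\in\RF=\Ho_0(G,L_2)$, and $d_*s(r)=s(\epsilon(r))=(-1)^{\epsilon(r)}$. Thus $d_*$ has image $\mu_2$ and kernel $s(\IF)=\IF\otimes\mu_2$.

\subsection{The kernel}
Let $K$ be the kernel of $\Ho_3(G)\to\RP$, that is, the image of $\Ho_3(G,L^{(2)})$. It contains the image $K_0$ of $\Ho_3(G,L^{(0)})=\Ho_3(B)$.

\begin{lem}\label{lem:kernel}
The group $K/K_0$ is killed by $2$. If $F$ is finite, its order is at most $|\mu_2|$.
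\end{lem}

\begin{proof}
Since $K_0$ is the kernel of $\Ho_3(G)\to\Ho_3(G,L/L^{(0)})$, the group $K/K_0$ embeds in the image of
\[
j:\Ho_3(G,J)\to\Ho_3(G,L/L^{(0)}).
\]
By \eqref{eq:J}, both $\Ho_3(G,J)$ and its subgroup $s\Ho_2(G,J)$ have image $s(\IF)$ in $\RF\otimes\mu_2$. Therefore
\[
\Ho_3(G,J)=i(\wedge^2T)+s\Ho_2(G,J).
\]
The second summand is killed by $2$. For the first, Lemma \ref{lem:acyclic} identifies $\Ho_3(G,L/L^{(0)})$ with $\Ho_2(G,dL_1)$, and $ji$ with the map induced by $d:L_1\to dL_1$. But $d\rho=-d$, while $\rho$ is the identity on $\Ho_2(G,L_1)=\wedge^2T$. So $2ji=0$, and hence $2j=0$.

If $F$ is finite, then $\wedge^2T=0$ and $\IF$ has rank at most $1$. So $\Ho_3(G,J)\cong\IF\otimes\mu_2$ has order at most $|\mu_2|$.
\end{proof}

\begin{rem}
In \cite{Hut13} the group $K/K_0$ appears as two layers of the spectral sequence, each shown to be killed by $2$. It matters that one factor of $2$ serves for both. The first differential acts on $\wedge^3T$ as multiplication by $\pm2$, as is noted in \cite{MT1}. So a third layer $(\wedge^3T)/2$ is present on the second page, although it is omitted in \cite[\S4.5]{Hut13}. Bounding the three layers one at a time would give $8$ in place of $4$ in Theorem \ref{thm:main}.
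\end{rem}

\subsection{Kubota's cochain}
For a tuple $(g_0,\dots,g_n)$ in $G$, let $v_i$ be the first column of $g_i$, and let $x_i=g_i\infty$ be the line it spans. Call the tuple \emph{admissible} if equal points $x_i$ occur in a single consecutive block; that is, if $x_i=x_k$ and $i<j<k$ imply $x_j=x_i$. Call it \emph{degenerate} if the $x_i$ are not all distinct.

The admissible tuples span a subcomplex $Y$ of the standard resolution of $G$, consisting of free $G$-modules. Let $Y^{(m)}$ be spanned by those with at most $m+1$ blocks. Define $\pi:Y\to L$ by sending degenerate tuples to $0$ and the others to $(x_0,\dots,x_n)$. This is a chain map. For if $x_i=x_{i+1}$, the contributions of the $i$-th and $(i+1)$-st faces cancel, and the remaining faces are degenerate.

\begin{lem}\label{lem:Y}
The maps $\pi:Y^{(m)}\to L^{(m)}$ and $\pi:Y\to L$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
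For $x\in\PP$, let $C_x$ be the complex of nonempty tuples from the set $\{g:g\infty=x\}$, graded by length. Its homology is $\Z$, in length $1$. Graded by length, $Y^{(m)}/Y^{(m-1)}$ is the direct sum of the complexes $C_{y_0}\otimes\dots\otimes C_{y_m}$ over the basis elements $(y_0,\dots,y_m)$ of $L_m$. By the K\"unneth formula, $\pi$ identifies its homology with $L_m$. The lemma follows by induction on $m$ and passage to the limit.
\end{proof}

Thus \eqref{eq:les} is the homology sequence of the pair of ordinary complexes $Y^{(2)}_G\subset Y_G$. Moreover $Y^{(0)}_G$ is the standard complex of $B$.

For an admissible tuple and $i<j$, define $a_{ij}\in F^\times$ by
\[
a_{ij}=\det(v_i,v_j)\ \text{ if }x_i\neq x_j,\qquad v_i=a_{ij}v_j\ \text{ if }x_i=x_j .
\]
These scalars are $G$-invariant, and for $i<j<k$ they satisfy
\begin{equation}\label{eq:rules}
a_{ik}=a_{ij}a_{jk}\ \text{ if }x_i=x_j,\qquad a_{ij}=a_{ik}a_{jk}\ \text{ if }x_i\neq x_j=x_k .
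\end{equation}
Define $\kappa=(\kappa_1,\kappa_2):(Y_2)_G\to\RS$ by
\begin{equation}\label{eq:kappa}
\kappa(g_0,g_1,g_2)=\an{a_{12}}\left[\frac{a_{12}}{a_{02}},\frac{a_{01}}{a_{02}}\right].
\end{equation}

\begin{lem}\label{lem:kappa}
The cochain $\kappa$ induces an $\RF$-homomorphism
\[
\kappa:\Ho_2(G,L^{(2)})\to\RS
\]
with $\kappa\partial=\Lambda$. Its first component is $-\pi:\Ho_2(G,L^{(2)})\to(L_2)_G=\RF$.
\end{lem}

\begin{proof}
\emph{The first component.} Multiplying out gives
\[
\kappa_1(g_0,g_1,g_2)=\pf{a_{12}}-\pf{a_{02}}+\pf{a_{01}}-\pf{a_{01}a_{02}a_{12}}.
\]
The first three terms form a coboundary. The cochain $\pf{a_{01}a_{02}a_{12}}$ equals $\pi-\epsilon\pi$. This holds by \eqref{eq:class} on nondegenerate triples, and on degenerate ones $a_{01}a_{02}a_{12}$ is a square by \eqref{eq:rules}. Since $\epsilon\pi=\pi d$, we have $\kappa_1=-\pi$ on cycles. So $\kappa_1$ is defined on $\Ho_2(Y^{(2)}_G)$ and is $\RF$-linear. By \eqref{eq:dx}, $\kappa_1\partial[x]=\pf{1-x}\pf x$.

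\emph{The second component.} For an admissible quadruple $y$, put
\[
\alpha=a_{01}a_{23},\qquad\beta=a_{03}a_{12},\qquad\gamma=a_{02}a_{13}.
\]
In $\AS$ we have $(a/c)\circ(b/c)=a\circ b+b\circ c+c\circ a+c\circ c$. Hence the four faces of $y$, taken with their signs, contribute the following four rows to $\kappa_2(dy)$:
\begin{gather*}
a_{23}\circ a_{12}\ +\ a_{12}\circ a_{13}\ +\ a_{13}\circ a_{23}\ +\ a_{13}\circ a_{13},\\
a_{23}\circ a_{03}\ +\ a_{03}\circ a_{02}\ +\ a_{02}\circ a_{23}\ +\ a_{03}\circ a_{03},\\
a_{01}\circ a_{03}\ +\ a_{03}\circ a_{13}\ +\ a_{13}\circ a_{01}\ +\ a_{03}\circ a_{03},\\
a_{01}\circ a_{12}\ +\ a_{12}\circ a_{02}\ +\ a_{02}\circ a_{01}\ +\ a_{02}\circ a_{02}.
\end{gather*}
The columns add up to $\alpha\circ\beta$, $\beta\circ\gamma$, $\gamma\circ\alpha$ and $\gamma\circ\gamma$. Therefore
\begin{equation}\label{eq:tetra}
\kappa_2(dy)=(\alpha/\gamma)\circ(\beta/\gamma).
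\end{equation}
If $y$ is degenerate, let $i$ be least with $x_i=x_{i+1}$. Then \eqref{eq:rules} gives $\beta=\gamma$ for $i=0,2$ and $\alpha=\gamma$ for $i=1$, so that $\kappa_2(dy)=0$. Thus $\kappa_2$ is defined on $\Ho_2(Y^{(2)}_G)$. If $y$ lies over $(0,\infty,1,x)$, the ratios in \eqref{eq:tetra} are unchanged by rescaling the $v_i$, and \eqref{eq:dets} gives $\kappa_2\partial[x]=(1-x)\circ x$.

It remains to see that $\kappa_2$ is invariant under square classes. The action of $\an c$ is induced by conjugating all the $g_i$ by $\mathrm{diag}(1,c)$. This multiplies $a_{ij}$ by $c$ if $x_i\neq x_j$, and fixes it if $x_i=x_j$. By \eqref{eq:rules}, it changes $\kappa_2(g_0,g_1,g_2)$ by $a_{01}\circ c$ if $x_0=x_1\neq x_2$, by $a_{12}\circ c$ if $x_0\neq x_1=x_2$, and by $0$ otherwise. This change is the coboundary of the $1$-cochain equal to $a_{01}\circ c$ when $x_0=x_1$ and to $0$ when $x_0\neq x_1$. It therefore vanishes on cycles.
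\end{proof}

\subsection{The second homology of the $2$-skeleton}

\begin{lem}\label{lem:H2}
The map $\kappa:\Ho_2(G,L^{(2)})\to\RS$ is surjective, and its kernel is the image of $A_2\subset\Ho_2(B)$.
\end{lem}

\begin{proof}
We use \eqref{eq:J} together with the exact sequence
\[
\Ho_2(B)\to\Ho_2(G,L^{(2)})\to\Ho_2(G,J)\xrightarrow{\ \delta\ }\Ho_1(B)=T .
\]
On tuples from $B$, the cochain $\kappa$ depends only on their images in $T$, and $\kappa_2(1,D(a),D(ab))=a\circ b$. So on $\Ho_2(B)=\wedge^2T\oplus A_2$ it kills $A_2$ and satisfies
\begin{equation}\label{eq:torus}
\kappa(a\wedge b)=(0,\ a\circ b-b\circ a)=(0,\ 2(a\circ b)).
\end{equation}

Square classes act trivially on $T$, so $\delta$ kills $\IF\Ho_2(G,J)$. This submodule therefore lifts to $\Ho_2(G,L^{(2)})$, and by \eqref{eq:J} its image in $\RF$ is $\IF^2$. Thus $\kappa_1=-\pi$ maps onto $\IF^2$. With \eqref{eq:torus} and \eqref{eq:RS}, this shows that $\kappa$ is surjective.

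Now suppose that $\kappa(z)=0$. Then $\pi(z)=0$, so by \eqref{eq:J} the image $\bar z$ of $z$ in $\Ho_2(G,J)$ comes from some $t\in T$. The composite of $T\to\Ho_2(G,J)$ with $\delta$ is induced, up to sign, by $d:L_1\to L_0$. Since $\delta$ kills $\bar z$, we get $t^2=1$. So $t$ lies in the image $\mu_2$ of $d_*$, and $\bar z=0$. Hence $z$ comes from $\Ho_2(B)$, and modulo $A_2$ it comes from some $z_0\in\wedge^2T$ killed by the map \eqref{eq:torus}.

We claim that $z_0=(-1)\wedge a$ for some $a\in T$. To see this we may replace $F^\times$ by a finitely generated subgroup $V$ containing $-1$. Write $V=V_0\oplus\dots\oplus V_r$, with $V_0$ finite cyclic and the other $V_i$ infinite cyclic. Then $\wedge^2V=\bigoplus_{i<j}V_i\otimes V_j$ is a direct summand of $\mathrm S^2_\Z(V)$, and \eqref{eq:torus} is multiplication by $2$ on this summand. Its kernel is $\bigoplus_{j>0}\mu_2\otimes V_j=(-1)\wedge V$, as claimed.

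Thus $z_0=s(a)$ with $a\in\Ho_1(B)$. Its image in $\Ho_2(G,L^{(2)})$ lies in $s\Ho_1(G,L^{(2)})=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:borel}, $A_2$ injects into $\Ho_2(G)$. So the kernel of $\kappa$, which is the image of $A_2$, meets the image of $\partial$ trivially. Hence
\[
\mathrm{Ker}(\partial)=\mathrm{Ker}(\kappa\partial)=\mathrm{Ker}(\Lambda)=\RB,
\]
and \eqref{eq:les} gives a natural surjection $\Ho_3(G)\to\RB$ with kernel $K$. If $|F|\neq4,9$, then $A_2=0$ and $\kappa$ is an isomorphism, so \eqref{eq:les} also gives (4).

Let $F$ be infinite. By Lemma \ref{lem:borel} and \eqref{eq:H3T},
\[
\Ho_3(B)=\wedge^3T\oplus\Tor(\mu_F,\mu_F).
\]
The second summand injects into $\Ho_3(G)$ by Lemma \ref{lem:mu}. Conjugation by $w$ acts as $-1$ on $\wedge^3T$ and trivially on $\Ho_3(G)$, so the image of the first summand is killed by $2$. Lemma \ref{lem:kernel} now gives
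\[
4K\subset2K_0\subset\Tor(\mu_F,\mu_F)\subset K,
\]
which proves (1).

Let $F$ be finite. The two summands of $\Ho_3(B)=\Ho_3(\mu_F)\oplus A_3$ have coprime orders, and each injects into $\Ho_3(G)$, by Lemmas \ref{lem:mu} and \ref{lem:borel}. So $\Ho_3(B)$ maps isomorphically onto $K_0$. By Lemma \ref{lem:kernel}, the index of $K_0$ in $K$ is at most $2$, and is $1$ in characteristic $2$. This proves (2) and (3). \qed

\end{document}
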